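\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\cp}{\mathop{\rm cap}}

\begin{document}

\title{The Stochastic Measure for Eternal Inflation\\ on an Arbitrary Landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the stochastic measure of Li and Wang for any number of slowly
rolling fields, with any smooth positive potential and kinetic metric on a
compact region. At large de Sitter entropy $S$, the logarithm of the measure
has a closed form in terms of a distance on the landscape whose false vacua
have been flooded. No assumption on the critical points is needed. The error
is $O(S^{1/2+\nu})$ for every $\nu>0$, and the power $1/2$ is optimal. The
formula decides when the classical law for a growing Hubble radius and the law
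$\exp(-\Delta S)$ for a shrinking one survive. When a single regular trajectory
dominates, we obtain both laws with their prefactors, up to a relative error
$O(1/S)$. With several fields, each law can fail by an exponential factor.
\end{abstract}

\newpage

\section{Introduction}

In many models of inflation, quantum fluctuations keep part of the universe
inflating forever \cite{eternal}. Predictions then require a measure. Local
measures avoid the infinities of the global spacetime by following a single
worldline \cite{Bousso}.

For slow roll inflation, Li and Wang \cite{LW} built such a measure from the
stochastic approach \cite{Starobinsky,GT}. Their $P(R_0)dR_0$ is the mean time
during which the Hubble radius lies between $R_0$ and $R_0+dR_0$. For one field
with $V=\lambda\varphi^4$ and initial Hubble radius $r_0$, they found
\begin{equation}\label{LW}
P(R_0)\sim\frac1{\alpha R_0}\quad(R_0>r_0)\ ,\qquad
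P(R_0)\sim\frac{e^{-\Delta S}}{\alpha r_0}\quad(R_0<r_0)\ ,
\end{equation}
where $\alpha=8\sqrt{\lambda/3}$, and $\Delta S=8\pi^2(r_0^2-R_0^2)$ is the loss
of de Sitter entropy. The first expression is the classical one. They left open
whether these features persist for many fields and general potentials.

Several related problems have been solved. The equation for the time integrated
distribution was already written down by Vilenkin \cite{Vilenkin}. For one
field, first passage methods give durations and tunneling probabilities in any
potential \cite{VS,Noorbala}, and the role of the entropy is understood through
detailed balance \cite{TW}. For many fields, there are exact solutions for
special classes of potentials \cite{Assadullahi}, and perturbative expansions
for the moments of the duration \cite{TT}. Discrete landscapes have been treated
as networks with sinks \cite{KW}.

The closest results are in the mathematics of weak noise. Freidlin and Wentzell
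\cite{FW} express the exponents of exit problems as optima over graphs. They
assume finitely many critical components, and their error is $o(S)$ in our
notation. Catoni and Cerf \cite{CC} obtain the cost of a path through the wells
of a finite Markov chain, and the time spent in each. The lakes used below are
the analogue of the maximal cycles in these works. Sharp exit times
\cite{BEGK} and exit distributions \cite{DLLN} are known for nondegenerate
critical points, the latter under conditions on the Agmon distance
\cite{Agmon}. For degenerate potentials, the spectral gap \cite{HKS} and the
exponents of the small eigenvalues \cite{LNV} are known. We know of no formula
for the occupation density of a general smooth potential.

Here we derive one. Fill every basin of $V$ until it spills out of the inflating
region. Let $W$ be the de Sitter entropy of the flooded potential, and let $d$
be the distance with line element $|\nabla W||d\varphi|$. We prove that the mean
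time $p(x,y)$ spent per unit field volume at $y$, starting from $x$, satisfies
\begin{equation}\label{main}
\ln p(x,y)=S(y)-\frac12\big[W(x)+W(y)+d(x,y)\big]+O(S^{1/2+\nu})
\end{equation}
for every $\nu>0$. Flat directions, degenerate extrema and infinitely many vacua
are allowed. The power $1/2$ cannot be lowered.

We then use (\ref{main}) to answer the question of Li and Wang. When the Hubble
radius grows, the classical law holds unless a false vacuum competes with it. A
vacuum which the classical trajectory never visits can win this competition.
When the Hubble radius shrinks, and the initial point is not flooded,
$-\Delta S$ is always an upper bound on the exponent. With several fields, it is
attained up to the summit from which the trajectory descends, and not beyond. We
also find the prefactors which generalize (\ref{LW}).

Section 2 defines the model and the flooded landscape. Section 3 proves
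(\ref{main}). Section 4 derives the measure for the Hubble radius and discusses
its consequences, and Section 5 concludes.

\section{Gravity and several stochastic scalar fields}

We set $8\pi G=1$ and consider $n$ fields with kinetic metric $K_{ab}$. They
range over a compact connected manifold $\Omega$ with a nonempty smooth
boundary. A history stops at $\partial\Omega$, which represents the end of
inflation and any cutoff at high energy. The metric and the potential $V>0$ are
smooth on $\Omega$. The slow roll equations are
\begin{equation}
3H^2=V\ ,\quad 3H\dot\varphi^a+\nabla^aV=-H^{5/2}\eta^a\ ,\quad
\langle\eta^a(t)\eta^b(t')\rangle=\frac{9K^{ab}}{4\pi^2}\delta(t-t')\ .
\end{equation}
The Hubble radius is $R=1/H$, and the de Sitter entropy is
\begin{equation}
S=8\pi^2R^2=\frac{24\pi^2}{V}=Ns(\varphi)\ .
\end{equation}
We keep the shape $s$ fixed and take $N$ large, so that the energy density is
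far below the Planck scale. For the quartic potential this is the limit of
small $\lambda$.

The noise is defined by the covariant generator $D\cL$, where
\begin{equation}
D=\frac{H^3}{8\pi^2}\ ,\qquad
\cL u=\nabla^2u+\nabla S\cdot\nabla u=e^{-S}\dv(e^S\nabla u)\ .
\end{equation}
Note that $D\nabla S=-\nabla V/3H$. The divergence, the Laplacian
$\nabla^2=\dv\nabla$ and all integrals over $\Omega$ refer to the volume element
$s^{-3\theta/2}\sqrt{\det K}\,d^n\varphi$. The constant $\theta$ fixes the factor
ordering \cite{Vilenkin}, with $\theta=0$ for It\^o and $\theta=1/2$ for
Stratonovich. The change of variables in \cite{LW} uses the ordinary chain rule,
which corresponds to $\theta=1/2$.

Let $g(x,y)=g(y,x)$ be the Green function of $-\dv(e^S\nabla\,\cdot\,)$ that
vanishes on $\partial\Omega$. For a history starting at $x$, the density of the
mean time spent at $y$ and the measure of Li and Wang are
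\begin{equation}\label{def}
p(x,y)=\frac{e^{S(y)}}{D(y)}\,g(x,y)\ ,\qquad
P(R_0)=\int_\Omega p(x,\cdot)\,\delta(R-R_0)\ .
\end{equation}

We now flood the landscape. Define
\begin{equation}
W(z)=\sup_\gamma\,\min_\gamma S\ ,
\end{equation}
where $\gamma$ runs over the paths from $z$ to $\partial\Omega$. Then $W\le S$,
with equality on $\partial\Omega$. We call a point wet if $W<S$, and dry
otherwise. A lake is a connected component of the wet set.

Any path from $z$ to $z'$ gives $W(z')\ge\min\{W(z),\min_\gamma S\}$. It follows
that $W$ is Lipschitz with $|\nabla W|\le|\nabla S|$, and that $W$ is constant on
each lake. We call this constant the level of the lake. The entropy $S$ equals
the level on the shore and exceeds it inside, so each lake contains a local
minimum of $V$. Since $S$ increases along classical trajectories, they cannot
leave a lake.

Put $\omega=|\nabla S|$ at dry points and $\omega=0$ at wet points, so that
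$\omega=|\nabla W|$ almost everywhere. The distance in (\ref{main}) is
\begin{equation}
d(x,y)=\inf_{\gamma:\,x\to y}\int_\gamma\omega\,|d\varphi|\ .
\end{equation}
The dry set is closed, so $\omega$ is upper semicontinuous. Hence a Lipschitz
function $u$ has $|\nabla u|\le\omega$ almost everywhere if and only if
$|u(x)-u(y)|\le d(x,y)$ for all $x,y$. In particular the cost
\begin{equation}
I(x,y)=\inf_{\gamma:\,x\to y}\frac12\int_\gamma\big(\omega|d\varphi|-dW\big)
=\frac12\big[d(x,y)+W(x)-W(y)\big]
\end{equation}
has a nonnegative integrand. The integrand vanishes in lakes and along classical
trajectories. The exponent in (\ref{main}) can be written in two ways,
\begin{equation}\label{E}
E(x,y)=S(y)-W(y)-I(x,y)=S(y)-W(x)-I(y,x)\ .
\end{equation}
Each of $W$, $d$, $I$ and $E$ is $N$ times a fixed Lipschitz function.

Below, $N$ is large and $\nu>0$ is arbitrary. The letter $C$ denotes constants
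which may depend on the landscape, on $\theta$ and on $\nu$, but not on $N$. We
write $X\approx Y$ for $|X-Y|\le CN^{1/2+\nu}$. The ball of radius $1/N$ about
$z$ is $B_z$. We also put $\ell=N^{-1/2}$, which is of the order of one quantum
step $H/2\pi$.

\section{The probability density in field space}

Since $\ln D=O(\ln N)$, equation (\ref{main}) is equivalent to
\begin{equation}\label{green}
\ln g(x,y)\approx-\frac12\big[W(x)+W(y)+d(x,y)\big]\ .
\end{equation}
We prove this uniformly for $x$ and $y$ at distance at least $\ell$ from each
other and from $\partial\Omega$, as measured by $K_{ab}$. The upper bound holds
up to the boundary. We first collect four estimates. We write
$\cE(u)=\int e^S|\nabla u|^2$ for functions that vanish on $\partial\Omega$, and
extend such functions by zero to a slightly larger manifold.

The first estimate is a path argument of the type used in \cite{HKS}. Let
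$\bar u_z$ be the average of $u$ over $B_z$. If $z$ and $z'$ are joined by a path
on which $S\ge w$, then
\begin{equation}\label{chain}
|\bar u_z-\bar u_{z'}|^2\le N^Ce^{-w}\cE(u)\ .
\end{equation}
To see this, take a $1/N$-net in $\Omega$ with at most $CN^n$ points. Follow the
path by a chain of nearby net points with steps at most $3/N$, and erase its
loops. Apply the Poincar\'e inequality on the balls of radius $4/N$ about these
points, where $S\ge w-C$, and add the results. If $z'\in\partial\Omega$, then $u$
vanishes on a fixed fraction of $B_{z'}$, so $\bar u_{z'}^2$ obeys the same
bound. Thus $\int_{B_z}u^2\le N^Ce^{-W(z)}\cE(u)$, and a sum over the net gives
\begin{equation}\label{hardy}
\int e^Wu^2\le N^C\cE(u)\ .
\end{equation}

The second estimate concerns the capacity of a closed ball $B$. This is the
minimum of $\cE(u)$ subject to $u=1$ on $B$. The minimizer is the probability of
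reaching $B$. It is also the potential, with kernel $g$, of a positive measure
on $\partial B$ of mass $\cp B$ (see, for example, \cite{BEGK}). If $B$ is at
distance at least $1/N$ from $\partial\Omega$ and $w=\max_BW$, then
\begin{equation}\label{cap}
\cp B\le CN^2e^w\ .
\end{equation}
Indeed, take
$u=\min\{1,(w+1-W)_+\}\,\min\{1,N\,{\rm dist}(\cdot,\partial\Omega)\}$. Its
gradient is at most $CN$. It vanishes unless $W\le w+1$ and the point is either
dry or within $1/N$ of the boundary. At such points $S\le w+C$.

The third estimate is a gradient bound, obtained by the method of Cheng and Yau
\cite{CY}. Let $h>0$ solve $\cL h=0$ in the ball of radius $\ell/4$ about $z$,
and put $v=\ln h+S/2$. We claim that
\begin{equation}\label{grad}
|\nabla v(z)|\le\tfrac12|\nabla S(z)|+C\sqrt N\ .
\end{equation}
The equation for $v$ is
\begin{equation}
\nabla^2v+|\nabla v|^2=Q\ ,\qquad Q=\tfrac14|\nabla S|^2+\tfrac12\nabla^2S\ .
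\end{equation}
On the ball, $Q\le q^2$ with $q=\frac12|\nabla S(z)|+C\sqrt N$. Bochner's formula
for our volume element gives
$\frac12\nabla^2|\nabla v|^2\ge\nabla v\cdot\nabla\nabla^2v
+(\nabla^2v)^2/(n+1)-C|\nabla v|^2$. So $F=|\nabla v|^2-Q=-\nabla^2v$ satisfies
\begin{equation}\label{boch}
\nabla^2F+2\nabla v\cdot\nabla F\ge\frac{F^2}{n+1}-CN^2\ .
\end{equation}
Choose a cutoff $0\le\chi\le1$ supported in the ball, with $\chi(z)=1$,
$|\nabla\chi|^2\le CN\chi$ and $|\nabla^2\chi|\le CN$. If $F(z)\le0$ there is
nothing to prove. Otherwise $\chi F$ has a positive maximum $G$, where
$\chi\nabla F=-F\nabla\chi$ and $\chi^2\nabla^2F\le CNG$. Multiplying
(\ref{boch}) by $\chi^2$ at that point, we find
\begin{equation}
G^2\le C\big[N^2+NG+\sqrt N\,G(\sqrt G+q)\big]\ .
\end{equation}
Hence $G\le C(N+\sqrt Nq)$, and $|\nabla v(z)|^2\le q^2+G$ gives (\ref{grad}).

The fourth estimate replaces all assumptions on critical points. Let
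$Z_A=\{|\nabla S|\le A\}$. For $A$ of order $\sqrt N$ this is the region of
self-reproduction, where the quantum step is comparable to or larger than the
classical one. Let $f$ be any Lipschitz function with
$|\nabla f|\le C(|\nabla S|+\sqrt N)$. Then, for $A\ge\sqrt N$,
\begin{equation}\label{sard}
f(Z_A)\ \mbox{is covered by at most $CN^\nu$ intervals of length $CA$.}
\end{equation}
The argument is Yomdin's proof of the quantitative Sard theorem \cite{Yomdin}.
Qualitative versions have been applied to degenerate distances in \cite{FFR}. We
use the following fact from \cite{Yomdin}. In a cube of side $r$, a sublevel set
of a polynomial has at most $C$ components, and two points of one component are
joined within it by a curve of length at most $Cr$. Here $C$ depends only on the
degree and the dimension.

Fix an integer $k\ge n/(2\nu)$, and cover $\Omega$ by $Cr^{-n}\le CN^\nu$
coordinate cubes of side $r=N^{-1/(2k)}$. In each cube, let $T$ be the Taylor
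polynomial of degree $k-1$ of the coordinate gradient of $s$. Its error is at
most $CN^{-1/2}$. The set $\{|T|^2\le(CA/N)^2\}$ therefore contains the part of
$Z_A$ in the cube, and lies in $Z_{C'A}$ for another constant $C'$. On each of
its components $f$ varies by at most $CA$, which proves (\ref{sard}).

For a constant $c\ge1$ and $t\in f(\Omega)$, define
\begin{equation}\label{kappa}
m(t)=\min_{f(z)=t}|\nabla S(z)|\ ,\qquad
\kappa(t)=\Big(1-\frac{c\sqrt N}{m(t)}\Big)_+\ .
\end{equation}
The set $\{m\le A\}$ is $f(Z_A)$. We sum (\ref{sard}) over the $O(\ln N)$ dyadic
values of $A$ between $\sqrt N$ and $CN$, and absorb the logarithm in $N^\nu$.
This gives
\begin{equation}\label{loss}
\int_{f(\Omega)}(1-\kappa)\,dt\le CN^{1/2+\nu}\ .
\end{equation}

\medskip
We now prove the lower bound in (\ref{green}). The idea is that $\ln g+W/2$
changes at most half as fast as $d$ on dry land, while the values it takes on
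all the lakes together form a small set. We may assume $n\ge2$. For $n=1$, add a
flat circular field on which $S$ does not depend, and integrate the resulting
bound over an arc of length $1/N$.

Put $h=g(\cdot,y)$, and let $B$ be the ball of radius $\ell/2$ about $y$. The
capacity potential of $B$ equals $1$ at $y$, so $\max_{\partial B}h\ge1/\cp B$.
By (\ref{grad}), $\ln h$ varies by at most $C\sqrt N$ on the connected sphere
$\partial B$. With (\ref{cap}) and the minimum principle, this gives
\begin{equation}\label{near}
\ln h\ge-W(y)-C\sqrt N\qquad\mbox{on }B\ .
\end{equation}

Let $\Pi$ move each point within $\ell$ of $\partial\Omega$ along the inward
normal to distance $\ell$, and fix all other points. Its Lipschitz constant is
at most $1+C\ell$. With $v=\ln h+S/2$, define
\begin{equation}
f=\min\Big\{v\circ\Pi+\frac{W-S}2\,,\ f_*\Big\}\ ,\qquad
f_*=-\frac{W(y)}2-C_1\sqrt N\ .
\end{equation}
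Away from the boundary, the first entry is $\ln h+W/2$. For large $C_1$,
(\ref{near}) shows that $f=f_*$ near $\Pi^{-1}(B)$. Elsewhere (\ref{grad})
applies. Therefore $|\nabla f|\le|\nabla S|+C\sqrt N$. Since $\nabla(W-S)=0$
almost everywhere on the dry set, there is also a constant $c\ge1$ with
\begin{equation}\label{dry}
|\nabla f|\le\tfrac12\big(|\nabla S|+c\sqrt N\big)
\qquad\mbox{at almost every dry point.}
\end{equation}

Call a point deep if $S-W\ge C_2\sqrt N$, where $C_2$ is so large that deep
points are at distance at least $2\ell$ from $\partial\Omega$. Suppose $z$ and
$z'$ are joined by a deep path in a lake of level $w$. Let $u$ be the capacity
potential of $B_{z'}$. By (\ref{chain}) and (\ref{cap}),
$|\bar u_z-1|^2\le N^Ce^{-C_2\sqrt N}$, so $u\ge1/2$ somewhere in $B_z$. The
minimum principle gives $h\ge u\inf_{B_{z'}}h$. Now $W=w$ on both balls and
$|\nabla f|\le CN$, so $f(z)\ge f(z')-C$. By symmetry,
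\begin{equation}\label{deep}
|f(z)-f(z')|\le C\ .
\end{equation}

Start at any wet point and follow the classical trajectory until it first meets
$Z_{\sqrt N}$. It must do so, because it stays in its lake and $S$ is bounded.
Before it becomes deep, $S$ increases by at most $C_2\sqrt N$ and
$|\nabla f|\le C|\nabla S|$, so $f$ changes by at most $C\sqrt N$. After that,
(\ref{deep}) applies. Thus every value of $f$ on a lake is within $C\sqrt N$ of
$f(Z_{\sqrt N})$. By (\ref{sard}), all these values lie in a finite union $J$ of
intervals, of total length at most $CN^{1/2+\nu}$.

Take $\kappa$ from (\ref{kappa}), with the constant $c$ of (\ref{dry}). Let
$\Psi$ be a function of one variable with $\Psi'=0$ on $J$ and $\Psi'=\kappa$
elsewhere. Then $\nabla\Psi(f)$ vanishes on the lakes, and by (\ref{dry}) its
length is at most $\frac12|\nabla S|$ on the dry set. So
$|\nabla\Psi(f)|\le\omega/2$ almost everywhere. Using (\ref{loss}), we obtain
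\begin{equation}
f(y)-f(x)\le\tfrac12d(x,y)+CN^{1/2+\nu}\ .
\end{equation}
Since $f(y)=f_*$ and $f(x)\le\ln g(x,y)+W(x)/2$, the lower bound follows.

\medskip
For the upper bound we use Agmon's exponential weights. As in the treatment of
nonresonant wells \cite{Agmon}, we combine them with a global a priori bound,
which here is (\ref{hardy}). This time put
\begin{equation}
h(z)=\int_{B_y}g(z,\cdot)\ ,\qquad\rho=d(\cdot,y)\ ,\qquad
M(t)=\int_{\rho\ge t}e^Wh^2\ .
\end{equation}
We have $\cE(h)=\int_{B_y}h\le Ce^{-W(y)/2}M(0)^{1/2}$, so (\ref{hardy}) gives
$M(0)\le N^Ce^{-W(y)}$. For a Lipschitz function $\chi$ that vanishes on $B_y$,
\begin{equation}\label{agmon}
\int e^S|\nabla\chi|^2h^2=\cE(\chi h)\ge\int e^SQ\,\chi^2h^2\ .
\end{equation}
The equality comes from testing the equation for $h$ against $\chi^2h$. The
inequality follows from $\cE(u)=\int|\nabla(e^{S/2}u)|^2+\int e^SQu^2$.

Now define $\kappa$ by (\ref{kappa}) with $f=\rho$ and a large $c$. Remove from
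the range of $\rho$ the interval $[0,\sqrt N]$, which contains $\rho(B_y)$, and
the intervals which cover $\rho(Z_{2c\sqrt N})$. The total length removed is at
most $CN^{1/2+\nu}$, and at most $CN^\nu$ intervals remain. Let $(t_1,t_2)$ lie
in one of them. Each lake contains a critical point, and $\rho$ is constant on
it, so the slab $t_1<\rho<t_2$ is entirely dry. In this slab $\kappa(\rho)\ge1/2$
and
\begin{equation}\label{gap}
Q-\tfrac14\kappa(\rho)^2|\nabla S|^2\ge\tfrac34c^2N-\tfrac12|\nabla^2S|\ge1\ .
\end{equation}

Suppose $t_2-t_1\ge2\sqrt N$, and put $t_*=t_2-\sqrt N$. Let $\Theta$ be the
continuous function which vanishes outside $(t_1,t_2)$, is linear on the first
and last unit intervals, has $\Theta(t_1+1)=1$, and obeys
\begin{equation}
\Theta'=\tfrac12\kappa\Theta\ \ \mbox{on }(t_1+1,t_*)\ ,\qquad
\Theta'=-\tfrac14\Theta\ \ \mbox{on }(t_*,t_2-1)\ .
\end{equation}
Equations (\ref{agmon}) and (\ref{gap}) with $\chi=\Theta(\rho)$ give
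\begin{equation}
\int_{t_1+1<\rho<t_2-1}e^Sh^2\Theta(\rho)^2\le
CN^2\big[M(t_1)+\Theta(t_2-1)^2M(t_2-1)\big]\ .
\end{equation}
Next take $\chi=\min\{1,(\rho-t_*)_+\}$, and use (\ref{hardy}) with the equality
in (\ref{agmon}). Together with the last bound, this gives
\begin{align}
M(t_2-1)&\le N^C\int_{t_*<\rho<t_*+1}e^Sh^2\nonumber\\
&\le N^C\big[\Theta(t_*)^{-2}M(t_1)+e^{-\sqrt N/2}M(t_2-1)\big]\ .
\end{align}
The last term can be absorbed on the left, so
\begin{equation}
M(t_2)\le M(t_1)\exp\Big(-\int_{t_1}^{t_2}\kappa\,dt+C\sqrt N\Big)\ .
\end{equation}
This also holds for $t_2-t_1<2\sqrt N$, because $M$ is nonincreasing.
Multiplying over the remaining intervals below $t$ and using (\ref{loss}), we
find
\begin{equation}\label{tail}
M(t)\le\exp\big(-W(y)-t+CN^{1/2+\nu}\big)\ .
\end{equation}

Finally, $g$ extended by zero is a nonnegative subsolution in each variable away
from the diagonal. After lengths are rescaled by $N$, the equation has bounded
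coefficients. The mean value inequality \cite{GTr}, applied in both variables,
gives
\begin{equation}
g(x,y)\le N^C\int_{B_x}h\le N^Ce^{-W(x)/2}M\big(d(x,y)-C\big)^{1/2}\ .
\end{equation}
With (\ref{tail}), this completes the proof of (\ref{green}) and (\ref{main}).

\medskip
The result has a simple interpretation. Let $B$ be the ball of radius $\ell$
about a fixed interior point $y$, and let $u(x)$ be the probability of ever
reaching it. By the maximum principle, $g(x,y)/u(x)$ lies between the extreme
values of $g(\cdot,y)$ on $\partial B$, where $\ln g\approx-W(y)$. Hence
\begin{equation}\label{hit}
\ln u(x)\approx-I(x,y)\ .
\end{equation}
The first form of (\ref{E}) is thus a probability $e^{-I}$ of arriving,
multiplied by a residence time $e^{S-W}$.

The power $1/2$ in the error is optimal. Take the flat cylinder
$|\varphi_1|\le1$, with $\varphi_2$ of period $2\pi$, and let
$s=1+\varphi_1^2/2$ and $\theta=0$. Every point is dry. The points $x=(0,0)$ and
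$y=(0,\pi)$ lie on a flat ridge, so $d(x,y)=0$. On $\partial B$ we have
$W=N+O(1)$ and $d(\cdot,y)=O(1)$. An error $o(\sqrt N)$ in (\ref{green}) would
therefore imply $\ln u(x)=o(\sqrt N)$. But
$e^{-N\varphi_1^2/2}\cosh(\sqrt N\varphi_2)$, with $|\varphi_2|\le\pi$, is a
positive supersolution on the cylinder. Comparison with it gives
$u(x)\le Ce^{-\pi\sqrt N}$.

\section{The measure for the Hubble radius and its implications}

Fix an interior point $x$ with Hubble radius $r_0$. Put $S_0=8\pi^2R_0^2$ and
$\Delta S=S(x)-S_0$. We keep the surface $\Sigma=\{S=S_0\}$ fixed as $N$ grows.
We assume that it is nonempty, contains no critical point, and meets
$\partial\Omega$ transversally if at all. By Sard's theorem, this holds for
almost every level in the range of $s$.

For $R_0\ne r_0$, we integrate (\ref{main}) over $\Sigma$ and obtain
\begin{equation}\label{PR}
\ln P(R_0)\approx\max_{y\in\Sigma}E(x,y)=S_0-W(x)-\min_{y\in\Sigma}I(y,x)\ .
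\end{equation}
The upper bound is immediate. For the lower bound, it suffices to keep a disc of
radius $\ell$ in $\Sigma$, within $C\ell$ of a maximum of $E$ and at distance at
least $\ell$ from $\partial\Omega$.

Equation (\ref{PR}) gives the exponent of the measure on every landscape. For a
dry initial point, this exponent never exceeds $-\Delta S$. It equals
$-\Delta S$ if and only if $I(y,x)=0$ for some $y\in\Sigma$. By (\ref{hit}), this
means that the reverse transition, from $y$ to $x$, is not suppressed at order
$S$.

We next calculate the prefactors. Put $E_0=\min\{0,-\Delta S\}$, which is the
exponent in (\ref{LW}). We make two assumptions.
\begin{enumerate}
\item[(i)] The classical trajectory through $x$ meets $\Sigma$, in the future or
in the past, at a point $y_*$. The arc between $x$ and $y_*$ has a dry
neighborhood in the interior of $\Omega$.
\item[(ii)] Every wet point $y\in\Sigma$ has $E(x,y)<E_0$.
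\end{enumerate}
If $V$ has no interior local minimum, there are no lakes, and only the existence
of an interior arc is required. Assumption (ii) is necessary apart from ties. If
a wet point has $E>E_0$, then (\ref{PR}) shows that the exponent $E_0$ is wrong.

We need to know that paths of zero cost follow the classical trajectory. Let
$\Gamma$ be any compact arc of the trajectory, containing $x$ and having a dry
interior neighborhood. Then
\begin{equation}\label{rigid}
W(z)\in S(\Gamma)\ ,\ \ z\notin\Gamma\quad\Longrightarrow\quad
I(x,z)>0\ \mbox{ and }\ I(z,x)>0\ .
\end{equation}
To prove this, fix $N$ and surround a slightly longer arc by a thin dry tube.
Use coordinates $(s,\xi)$ in the tube, where $\xi$ is constant on trajectories
and vanishes on $\Gamma$. Consider a path between $x$ and $z$, in either
direction, with a small cost $\sigma$. The cost bounds any decrease of $W$, so
$W$ stays within $\sigma$ of $S(\Gamma)$. The path therefore cannot reach the ends
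of the tube.

Follow the path from its endpoint $x$ for as long as it stays in the tube. This
piece has bounded length, since $\int|\nabla S||d\varphi|\le2\sigma+\int dS$.
Split $d\varphi$ into components along and across $\nabla S$. Then
$|d\varphi_\perp|^2\le2|d\varphi|(|d\varphi|-d\varphi_\parallel)$, and the
Cauchy--Schwarz inequality gives $\int|d\xi|=O(\sqrt\sigma)$. So the path cannot
leave through the side either. If $\sigma$ can be arbitrarily small, then
$\xi(z)=0$ and $z\in\Gamma$. This proves (\ref{rigid}).

By (\ref{E}) and (\ref{rigid}), every dry point $y\ne y_*$ of $\Sigma$ has
$E(x,y)<E_0$. With (ii) and (\ref{main}), the part of $\Sigma$ outside any fixed
neighborhood of $y_*$ contributes exponentially less than $e^{E_0}$.

The remaining part is a boundary layer problem. Take $\Gamma$ slightly longer
than the arc in (i), and work in a thin tube around it with the same range of
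$S$. Define functions independent of $N$ by the transport equations
\begin{align}
\nabla s\cdot\nabla a_0&=0\ ,&\dv(b_0\nabla s)&=0\ ,\nonumber\\
\nabla s\cdot\nabla a_1&=-1\ ,&\dv(b_1\nabla s)&=1\ ,
\end{align}
all four being equal to $|\nabla s|^{-2}$ on $\Sigma$. For a constant $\Lambda$,
put $a_\pm=a_0\pm\Lambda a_1/N$ and $b_\pm=b_0\pm\Lambda b_1/N$. Let
$u_\pm=a_\pm$ for $S\le S_0$, and $u_\pm=e^{S_0-S}b_\pm$ for $S\ge S_0$. These
functions are continuous, and
\begin{align}
-\cL u_\pm={}&(\pm\Lambda-\nabla^2a_\pm)\,{\bf 1}_{S<S_0}
+e^{S_0-S}(\pm\Lambda-\nabla^2b_\pm)\,{\bf 1}_{S>S_0}\nonumber\\
&+\big[N^2\pm\Lambda N+N\nabla s\cdot\nabla(a_\pm-b_\pm)\big]\delta(S-S_0)\ .
\end{align}
For a sufficiently large $\Lambda$ and all large $N$, it follows that
\begin{equation}\label{barrier}
-\cL u_-\le N^2\delta(S-S_0)\le-\cL u_+\ .
\end{equation}

Let $0\le\chi\le1$ be a fixed cutoff, supported in the tube and equal to $1$ near
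the arc in (i). Green's formula gives
\begin{equation}\label{rep}
u_\pm(x)=-\int g(x,\cdot)\,e^S
\big[\chi\cL u_\pm+2\nabla\chi\cdot\nabla u_\pm+u_\pm\cL\chi\big]\ .
\end{equation}
The last two terms in the bracket are at most $CNe^{\min\{0,S_0-S\}}$ in size.
At a point $z$ in the support of $\nabla\chi$, (\ref{E}) gives
\begin{align}
&E(x,z)+\min\{0,S_0-S(z)\}\nonumber\\
&\qquad\le\min\{0,S(z)-S(x)\}+\min\{0,S_0-S(z)\}\le E_0\ .
\end{align}
If $z\notin\Gamma$, the first inequality is strict by (\ref{rigid}). If
$z\in\Gamma$, the second is strict, because $S(z)-S(x)$ and $S_0-S(z)$ then have
opposite signs. By compactness and (\ref{main}), the cutoff terms in (\ref{rep})
contribute exponentially less than $e^{E_0}$. Combining (\ref{def}),
(\ref{barrier}) and (\ref{rep}), we find
\begin{equation}\label{local}
P(R_0)=\frac{16\pi^2R_0}{N^2D(y_*)}\,u_+(x)\big[1+O(1/N)\big]\ .
\end{equation}
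The argument includes $R_0=r_0$, since the potential of a smooth layer on
$\Sigma$ is continuous.

When $R_0\ge r_0$, we have $a_0(x)=|\nabla s(y_*)|^{-2}$. The classical rate of
growth of the Hubble radius is $D|\nabla S|^2/(16\pi^2R)$, which equals the slow
roll parameter $\epsilon_V=|\nabla V|^2/(2V^2)$. So (\ref{local}) becomes
\begin{equation}\label{down}
P(R_0)=\frac1{\epsilon_V(y_*)}\big[1+O(1/N)\big]\ .
\end{equation}
This is the classical measure. It does not depend on where along the trajectory
the history started. With several fields it does depend on the choice of
trajectory, unless $|\nabla V|$ is constant on $\Sigma$.

The classical law can fail even when the trajectory never meets a false vacuum.
Let $\Omega$ be a large flat ball with $n\ge2$, let $x=0$, and take
\begin{equation}
S=S(x)+\beta\varphi_1+\psi(|\varphi-z|)\ ,\qquad S_0=S(x)+\beta L\ ,\qquad
\beta,L>0\ .
\end{equation}
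Here $\psi\ge0$ is a smooth decreasing bump of small radius $r_p$, and both
$\beta$ and $\psi$ are proportional to $N$. This describes a pit in the potential
at $z$. We place it away from the $\varphi_1$ axis, with $z_1+r_p<L$, and make it
deep enough that $S(z)>S_0$.

Outside the pit, every point is dry and $\omega=\beta$. Inside it,
$W=S(x)+\beta z_1+O(\beta r_p)$ and $d(x,\cdot)\ge\beta(|z|-r_p)$. The last bound
is attained up to $O(\beta r_p)$ on the trajectory which runs from the rim to the
center, and this trajectory crosses $\Sigma$. So the pit contributes to
(\ref{PR}) the exponent
\begin{equation}
\beta\Big[L-\frac{z_1+|z|}2\Big]+O(\beta r_p)\ .
\end{equation}
The surface $z_1+|z|=2L$ is a paraboloid with focus $x$ and vertex $y_*$. A small
pit outside it leaves (\ref{down}) unchanged. A small pit inside it dominates the
measure by an exponential factor, although by (\ref{hit}) it is exponentially
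unlikely to be visited.

When $R_0\le r_0$, we need $b_0(x)$. Its transport equation is
$\nabla_a(V^{3\theta/2-2}b_0\nabla^aV)=0$, where $\nabla_a$ is the covariant
derivative of $K_{ab}$. Integrating in time along the classical trajectory from
$y_*$ down to $x$, we obtain
\begin{equation}\label{up}
P(R_0)=\frac{e^{-\Delta S}}{\epsilon_V(y_*)}\Big(\frac{R_0}{r_0}\Big)^{4-3\theta}
\exp\Big(\int_{y_*}^x\frac{\nabla_a\nabla^aV}{3H}\,dt\Big)\big[1+O(1/N)\big]\ .
\end{equation}
Every field contributes through its mass, including those that do not move
classically. For $V=\lambda|\varphi|^4$ on a spherical shell we have
$\epsilon_V=\alpha R$, and (\ref{up}) reduces to
\begin{equation}
P(R_0)=\frac{e^{-\Delta S}}{\alpha R_0}
\Big(\frac{R_0}{r_0}\Big)^{3-3\theta-n/2}\big[1+O(1/N)\big]\ .
\end{equation}
For $n=1$ and $\theta=1/2$, this and (\ref{down}) reproduce both formulas in
(\ref{LW}).

We can also say exactly how far the entropy law extends. Let $n\ge2$, and let $x$
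have a dry neighborhood. Suppose that its past trajectory stays in the interior
and tends to a nondegenerate interior maximum $x_m$ of $V$, with Hubble radius
$R_m$. A point is dry if it can be joined to a dry point by a path on which $S$
does not decrease. So the past trajectory has a dry neighborhood. The small level
surfaces around $x_m$ are connected and meet the trajectory. Hence one of them
bounds a dry neighborhood $U$ of $x_m$.

Suppose that $I(z,x)=0$, so that $W(z)\le S(x)$. If $W(z)>S(x_m)$, then $z$ is on
the past trajectory by (\ref{rigid}). Otherwise, trace a path of small cost
backward from $x$. By the tube argument it follows the trajectory well into $U$.
It cannot then leave $U$, because $W$ would have to rise by a fixed amount in the
backward direction. So $z\in U$, and $W(z)\le S(x_m)$ forces $z=x_m$.

It follows that (i) and (ii) hold for $R_m<R_0\le r_0$. In this range (\ref{up})
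is valid, whatever the rest of the landscape looks like. For $R_0<R_m$, the
minimum in (\ref{PR}) is strictly positive, and $P(R_0)$ is exponentially smaller
than $e^{-\Delta S}$. The history must cross classical trajectories to reach a
higher hill, and this has an additional cost. There is no such cost with one
field, where $W$ is monotonic between $x$ and the nearest uphill point of
$\Sigma$.

Finally, consider tunneling. Let $x$ lie in a lake of level $w$. Since $d$
vanishes within the lake, the exponent (\ref{PR}) is the same for all its initial
points. The initial entropy is replaced by $w$, the entropy at the highest point
of the best route out. For $y\ne x$ in the same lake, $\ln p(x,y)\approx S(y)-w$.
If the lake has a single minimum and spills over a saddle point, then at the
minimum this is the exponent of the Hawking--Moss lifetime \cite{HM}, as found for
one field in \cite{Noorbala}. Equation (\ref{hit}) gives in addition the exponent
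of the probability of reaching any other vacuum, across any number of
intermediate basins and slopes.

\section{Conclusion}

We have determined the stochastic measure on an arbitrary smooth landscape, to
leading order in its exponent and with an optimal power in the error. The two
laws of Li and Wang extend to many fields in the forms (\ref{down}) and
(\ref{up}). The first is lost when a false vacuum holds a history long enough to
repay the cost of reaching it. The second is lost above the summit from which the
initial point descends. Equation (\ref{PR}) covers these cases as well.

These are statements about the slow roll Langevin equation with Gaussian noise,
along one worldline and without volume weighting. Corrections to that equation
may matter for very rare fluctuations \cite{GGP}. Our constants depend on the
landscape, so we do not treat a number of fields that grows with the entropy. We
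have also not calculated the prefactor when the dominant history passes through
lakes or crosses classical trajectories.

\end{document}
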